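\documentclass[aps,preprint,amsmath,amssymb,amsfonts,nofootinbib]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ee}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mi}{m_{\rm id}}

\begin{document}

\title{The Super-Higgs Mechanism in Anisotropic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A medium with a non-zero stress-energy tensor breaks supersymmetry, and in a locally supersymmetric theory its goldstino becomes part of a massive gravitino. The resulting spectrum is known for ideal fluids. We solve the problem for a homogeneous medium with three arbitrary principal pressures. We classify the solutions of the supersymmetry condition on the mass term, and derive the exact propagator and dispersion relation. The gravitino splits into two doublets. We prove that the ideal fluid mass formula is the sharp lower bound on the heavier mass for all media that obey the dominant energy condition, and we derive a stronger bound that includes the anisotropic stress. In a conformal medium the mass grows as the square root of the anisotropy.
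\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The vacuum expectation value of the stress-energy tensor is an order parameter for supersymmetry breaking. In a medium it also breaks Lorentz symmetry, and the associated Goldstone fermion is the \emph{phonino} \cite{Boyanovsky,LS,KY,HKO}. When supersymmetry is local, the gravitino absorbs this mode through the super-Higgs mechanism \cite{VS}. Benakli, Oz and Policastro \cite{BOP} constructed the effective Lagrangian for this process in flat space-time. For an ideal fluid with energy density $\ee$ and pressure $\bar p$ they found that all helicities acquire the mass
\beq
\mi=\frac{|\ee-3\bar p|}{4\sqrt{3\ee}\,M_P}\ ,
\label{mideal}
\eeq
where $M_P$ is the reduced Planck mass. The helicity $\frac12$ states propagate with velocity $|\bar p|/\ee$. The propagator of this slow gravitino was computed in \cite{BDO} (see also \cite{BD}), and the corresponding phenomenon in cosmology has been studied extensively \cite{KKLV,GTR,SU,KRT,KLM,ABK}. These analyses use rotational invariance in the rest frame to separate the helicities.

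In this paper we solve the effective theory of \cite{BOP} without rotational invariance. We consider a constant stress-energy tensor
\beq
T^{\mu\nu}={\rm diag}\,(\ee,p_1,p_2,p_3)\ ,\qquad \ee>0\ ,
\label{T}
\eeq
such as that of a magnetized plasma, a strained solid or two fluids in relative motion. We denote the mean pressure by $\bar p$, the anisotropic stress by $\pi_i=p_i-\bar p$, and its norm by $|\pi|=(\sum_i\pi_i^2)^{1/2}$. We make no expansion in $\pi_i$. The results are as follows.

The gravitino mass term is built from a symmetric tensor $n_{\mu\nu}$, which supersymmetry relates quadratically to $T^{\mu\nu}$. In \cite{BOP} it was taken to be real. We find all the real and complex solutions. Complex solutions always exist. Real ones exist when at least two pressures are positive or all three are negative, but they can fail to exist even under the dominant energy condition.

For every solution we invert the field equations in closed form. In units $M_P=1$ the dispersion relation is
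\beq
(\omega^2-\vec k^{\,2})\Big(\ee^2\omega^2-\sum_i p_i^2k_i^2\Big)-B_0\,\omega^2+\sum_iB_i\,k_i^2+C=0\ ,
\label{disp}
\eeq
with coefficients given in (\ref{B}) and (\ref{C}). It describes two doublets. We call their energies at $\vec k=0$ the masses, $m_+\geq m_-$.

The masses depend on the choice of $n_{\mu\nu}$, but they obey bounds that involve only the stress-energy tensor. For every solution,
\beq
m_+\geq \mi \qquad \text{if}\quad |\bar p|\leq\ee\ ,
\label{bound1}
\eeq
with equality only for the ideal fluid with the mass term of \cite{BOP}. For every real solution,
\beq
m_+^2\geq \frac{(\ee-3\bar p)^2}{48\,\ee M_P^2}+\frac{|\pi|}{\sqrt6\,M_P^2}\qquad \text{if}\quad -\ee\leq\bar p\leq\frac{\ee}{3}\ .
\label{bound2}
\eeq
The coefficient $1/\sqrt6$ is optimal for each $\bar p$ in this range. For complex solutions the same inequality holds with $1/(3\sqrt6)$ in its place.

Formula (\ref{mideal}) gives zero for a conformal fluid, and we show that this is a singular limit. When $T^\mu{}_\mu=0$ and $|\pi|\ll\ee$, every real solution has
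\beq
m_\pm^2=\frac{|\pi|}{\sqrt6\,M_P^2}\left[1+O\big(\sqrt{|\pi|/\ee}\big)\right]\ .
\label{conformal}
\eeq

The paper is arranged as follows. In section \ref{basics} we recall the effective Lagrangian and reduce the supersymmetry condition to four quadratic equations. We solve them in section \ref{solutions}. In section \ref{modes} we derive the propagator, the dispersion relation and the masses. In section \ref{bounds} we prove (\ref{bound1}), (\ref{bound2}) and (\ref{conformal}). We end with some applications and the limitations of the analysis.

\section{The super-Higgs mechanism in a medium}\label{basics}

\subsection{Phonino and gravitino}

We use Majorana spinors with $\eta_{\mu\nu}={\rm diag}(-,+,+,+)$ and $\{\gamma^\mu,\gamma^\nu\}=2\eta^{\mu\nu}$. The matrices $\beta=i\gamma^0$, $\gamma^i$ and $\gamma_5$ are hermitian. To a complex number $z$ we associate the matrix $\hat z=\re z+i\gamma_5\,\im z$, so that $\gamma^\mu\hat z=\widehat{z^*}\gamma^\mu$.

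The supersymmetry transformations of the gravitino $\psi_\mu$ and the phonino $G$ introduced in \cite{BOP} are
\beq
\delta\psi_\mu=-2M_P\D_\mu\zeta\ ,\qquad \delta G=\sqrt2\,{\cal T}^2\zeta\ ,\qquad \D_\mu=\partial_\mu+\frac12\hat n_{\mu\nu}\gamma^\nu\ ,
\label{susy}
\eeq
where ${\cal T}$ is a normalization scale and $n_{\mu\nu}$ is a constant complex tensor. The invariant quadratic Lagrangian can be written as
\beq
{\cal L}=-\frac12\bar\Psi_\mu\gamma^{\mu\nu\rho}\D_\nu\Psi_\rho\ ,\qquad
\Psi_\mu=\psi_\mu+\frac{\sqrt2M_P}{{\cal T}^2}\D_\mu G\ .
\label{L}
\eeq
The tensor $n_{\mu\nu}$ is symmetric. An antisymmetric part would add to $\gamma^{\mu\nu\rho}\D_\nu$ a term $\gamma^{\mu\nu\rho\lambda}\hat n_{\nu\lambda}$, which drops out of a Majorana bilinear and so cannot come from a Lagrangian. The overall phase of $n$ can be changed by a chiral rotation of the fields.

The mixing term in (\ref{L}) has to be the coupling of the gravitino to the supercurrent of the phonino, $-T^{\mu\nu}\bar\psi_\mu\gamma_\nu G/(\sqrt2M_P{\cal T}^2)$. This gives the supersymmetry condition \cite{BOP,BD}
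\beq
\gamma^{\mu\nu\rho}\D_\nu\D_\rho=\frac{1}{2M_P^2}T^{\mu\nu}\gamma_\nu\ .
\label{cond}
\eeq
The phonino then has the kinetic term $T^{\mu\nu}\bar G\gamma_\mu\partial_\nu G/(2{\cal T}^4)$. In the unitary gauge $G=0$ the field equation is
\beq
\gamma^{\mu\nu\rho}\D_\nu\psi_\rho=0\ .
\label{EOM}
\eeq

\subsection{The supersymmetry condition}

From now on we set $M_P=1$ and define the matrix $\tau=-T^\mu{}_\nu$, with eigenvalues $\tau_0=\ee$ and $\tau_i=-p_i$. For a real symmetric tensor $a$ one has
\beq
\gamma^{\mu\nu\rho}\gamma^{\lambda\sigma}a_{\nu\lambda}a_{\rho\sigma}=-2Q(a)^{\mu\nu}\gamma_\nu\ ,\qquad
Q(a)=a^2-(\tr a)\,a+\frac12\left[(\tr a)^2-\tr a^2\right]\ .
\eeq
This is immediate for diagonal $a$, and extends to all $a$ because both sides are covariant polynomials.

Write $n=n'+in''$ with $n'$ and $n''$ real, and use $\gamma^\lambda\gamma^\sigma=\eta^{\lambda\sigma}+\gamma^{\lambda\sigma}$ in (\ref{cond}). The imaginary part of $n_{\nu\lambda}n^*_{\rho\sigma}$ is odd under the exchange of the two index pairs, so it does not contribute to the term with $\gamma^{\lambda\sigma}$. We get
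\beq
\gamma^{\mu\nu\rho}\D_\nu\D_\rho=-\frac12\left[Q(n')+Q(n'')\right]^{\mu\nu}\gamma_\nu-\frac i4\gamma^{\mu\nu\rho}\gamma_5\,[n',n'']_{\nu\rho}\ .
\eeq
The last term is an antisymmetric tensor, dual to $[n',n'']$, contracted with a gamma matrix. Since $T^{\mu\nu}$ is symmetric, (\ref{cond}) is equivalent to
\beq
[n',n'']=0\ ,\qquad Q(n')+Q(n'')=\tau\ .
\label{gauss}
\eeq

It follows that $n'$ and $n''$ commute with $\tau$. We assume $\ee+p_i\neq0$ for all $i$.\footnote{If some $\ee+p_i$ vanishes, all our results still hold for the solutions $n$ that are diagonal in the frame (\ref{T}).} Then $\tau_0$ is a simple eigenvalue, and $n'$ and $n''$ preserve the time axis. On its orthogonal complement $n'$, $n''$ and $\tau$ are commuting real symmetric matrices, which a rotation diagonalizes together. Thus every solution has the form $n^\mu{}_\nu={\rm diag}(n_0,n_1,n_2,n_3)$, with complex entries that satisfy
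\beq
\tau_\mu=\sum_{\substack{\nu<\rho\\ \nu,\rho\neq\mu}}\re n_\nu n_\rho^*\ .
\label{quad}
\eeq

In what follows all sums are written explicitly, and $(i,j,l)$ is a permutation of $(1,2,3)$. We will use the combinations
\beq
u_i=n_0+n_i\ ,\qquad c_i=n_j+n_l\ ,
\eeq
for which (\ref{quad}) gives
\beq
p_i=|n_0|^2-\re u_ju_l^*\ ,\qquad \re c_jc_l^*=\ee+|n_i|^2\ .
\label{uc}
\eeq

\section{The mass terms of a general medium}\label{solutions}

\subsection{Complex solutions}

Define
\beq
z_4=\frac12\sum_\mu n_\mu\ ,\qquad z_\mu=z_4-n_\mu\ ,\qquad \tau_4=\frac12\sum_\mu\tau_\mu\ .
\eeq
Summing (\ref{quad}) over $\mu$ gives $\tau_4=\sum_{\nu<\rho}\re n_\nu n_\rho^*$. Therefore $\tau_\mu=\tau_4-\re n_\mu(2z_4-n_\mu)^*=\tau_4-|z_4|^2+|z_\mu|^2$, and there is a real number $s$ such that
\beq
|z_a|^2=s+\tau_a\quad(a=0,\dots,4)\ ,\qquad z_0+z_1+z_2+z_3=2z_4\ .
\label{pentagon}
\eeq
Conversely, let $z_a$ solve (\ref{pentagon}) and set $n_\mu=z_4-z_\mu$. This $n$ solves (\ref{quad}) for some $\tau'$, and so obeys (\ref{pentagon}) with some $s'$. The equations with $a\leq3$ give $\tau'_\mu=\tau_\mu+s-s'$, hence $\tau_4'=\tau_4+2(s-s')$. The equation with $a=4$ then gives $s'=s$ and $\tau'=\tau$.

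The solutions are thus the closed pentagons in the complex plane with sides $\sqrt{s+\tau_\mu}$ and $2\sqrt{s+\tau_4}$. For large $s$ the sides are close to the ratio $1:1:1:1:2$, so each is shorter than the sum of the others and the pentagon can be closed. We conclude that complex solutions exist for every stress-energy tensor (\ref{T}).

\subsection{Real solutions}\label{real}

Consider first three distinct pressures $p_1<p_2<p_3$, and define
\beq
\theta=n_0^2\ ,\qquad g(\theta)=\prod_i(\theta-p_i)\ .
\eeq
For real $n$, eqs.~(\ref{quad}) read
\beq
u_ju_l=\theta-p_i\ ,\qquad 2n_0\sum_iu_i=6\theta-\ee-3\bar p\ .
\label{realeq}
\eeq
No $u_i$ vanishes, since two pressures would then equal $\theta$. Hence $g=(u_1u_2u_3)^2>0$, and up to the overall sign of $n$ we have $u_i=\sqrt g/(\theta-p_i)$. The second equation in (\ref{realeq}) becomes
\beq
2n_0\,g'(\theta)=(6\theta-\ee-3\bar p)\sqrt{g(\theta)}\ ,
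\label{n0}
\eeq
and its square is
\beq
R(\theta)\equiv4\theta\,g'(\theta)^2-(6\theta-\ee-3\bar p)^2g(\theta)=0\ .
\label{quartic}
\eeq
The terms of fifth order cancel, so $R$ is a quartic, with leading coefficient $12\ee$. Conversely, every root with $\theta\geq0$ and $g(\theta)>0$ gives a real solution, with the sign of $n_0$ chosen to satisfy (\ref{n0}).

If $p_3<0$, then $g>0$ for $\theta\geq0$ and $R(0)\leq0$, so there is such a root. If $p_2>0$, then $g>0$ on $(p_1,p_2)$ and $R(p_2)>0$. Moreover $R\leq0$ at $\theta=0$ when $p_1<0$, and at the maximum of $g$ in $(p_1,p_2)$ when $p_1\geq0$. So there is again such a root.

Consider next two equal pressures, and relabel the axes so that $p_1=p_2=p_\perp$ and $p_3=p_\parallel$. Then (\ref{uc}) gives $(n_1-n_2)u_3=0$, and there are two branches. On the first, $n_1=n_2=n_\perp$, which is non-zero because $\ee>0$, and
\beq
3n_\perp^4-(\ee+4p_\perp-p_\parallel)n_\perp^2+\ee p_\parallel=0\ ,\qquad
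n_3=\frac{\ee-n_\perp^2}{2n_\perp}\ ,\qquad n_0=-\frac{p_\parallel+n_\perp^2}{2n_\perp}\ .
\label{axial}
\eeq
On the second, $n_0=-n_3$ and
\beq
n_3^2=p_\perp\ ,\qquad 2n_1n_2=\ee-p_\parallel\ ,\qquad 2n_3(n_1+n_2)=\ee+p_\parallel\ .
\label{axial2}
\eeq

The polynomial in (\ref{axial}) equals $\ee p_\parallel$ at $n_\perp^2=0$ and $(p_\parallel-p_\perp)(\ee+p_\perp)$ at $n_\perp^2=p_\perp$. So it has a positive root if $p_\parallel<0$, or if $p_\perp>0$ and $p_\parallel\leq p_\perp$. For $p_\parallel\geq p_\perp>0$ the second branch is real, because the condition $(\ee+p_\parallel)^2\geq8p_\perp(\ee-p_\parallel)$ is trivial for $p_\parallel\geq\ee$ and otherwise follows from $(\ee-3p_\parallel)^2\geq0$.

Altogether, a real solution exists whenever at least two pressures are positive or all three are negative. It need not exist in the remaining cases. For $p_\parallel=-p_\perp=\ee/4$, which satisfies the dominant energy condition, neither (\ref{axial}) nor (\ref{axial2}) has a real solution. The mass term of such a medium must contain relative phases.

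For an ideal fluid, (\ref{axial}) factorizes as $(3n_\perp^2-\ee)(n_\perp^2-\bar p)=0$. The first root is the solution of \cite{BOP}. The second gives an anisotropic mass term, and the two meet at the conformal point $\bar p=\ee/3$. Note that for real $n$, eq.~(\ref{gauss}) has the form of the contracted Gauss equation of a hypersurface with second fundamental form $n$. In that setting the two ideal fluid solutions are known from space-times of embedding class one \cite{Stephani}, and the Riemannian problem with positive curvature was treated in \cite{LW}.

\section{Propagating modes}\label{modes}

\subsection{The propagator}

Take $\psi_\rho=\gamma_\rho\chi_\rho\,e^{ik\cdot x}$ with $k^\mu=(\omega,\vec k)$, and multiply the component $\mu$ of (\ref{EOM}) by $\gamma_\mu$. For distinct $\mu,\nu,\rho$ we have, without summation,
\beq
\gamma_\mu\gamma^{\mu\nu\rho}\Big(ik_\nu+\frac12\hat n_\nu\gamma_\nu\Big)\gamma_\rho=ik_\nu\gamma^\nu-\frac12\hat n_\nu\equiv d_\nu\ .
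\eeq
The field equation becomes $K\chi=0$, where $K_{\mu\mu}=0$ and $K_{\mu\rho}=\sum_{\nu\neq\mu,\rho}d_\nu$ for $\mu\neq\rho$. In terms of
\beq
X_4=\sum_\nu d_\nu\ ,\qquad X_\mu=X_4-2d_\mu\ ,\qquad \sum_\mu X_\mu=2X_4\ ,
\eeq
this is
\beq
K_{\mu\rho}=\frac12(X_\mu+X_\rho)-\delta_{\mu\rho}X_\mu\ .
\label{K}
\eeq
Each $X_a$ is an ordinary Dirac operator with complex mass $z_a$. Its momentum is $k$ for $a=4$, and $k$ with the component $\mu$ reversed for $a=\mu$.

The form (\ref{K}) can be inverted without a decomposition into helicities. Let $K\chi=J$, and define $S=\sum_\mu\chi_\mu$ and $Y=\sum_\mu X_\mu\chi_\mu$. Then
\beq
\chi_\mu=\frac12S+X_\mu^{-1}\Big(\frac12Y-J_\mu\Big)\ .
\eeq
Summing this over $\mu$, with and without a factor $X_\mu$, gives
\beq
S=X_4^{-1}\Big(\sum_\rho J_\rho-Y\Big)\ ,\qquad WY=2\sum_\rho(X_\rho^{-1}-X_4^{-1})J_\rho\ ,
\eeq
where
\beq
W=\sum_{a=0}^4w_aX_a^{-1}\ ,\qquad w_\mu=1\ ,\quad w_4=-2\ .
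\eeq
Hence
\beq
(K^{-1})_{\mu\rho}=-\delta_{\mu\rho}X_\mu^{-1}+\frac12X_4^{-1}+(X_\mu^{-1}-X_4^{-1})\,W^{-1}(X_\rho^{-1}-X_4^{-1})\ .
\label{prop}
\eeq
The gravitino propagator, that is the inverse of the operator in (\ref{EOM}), is $\gamma_\mu(K^{-1})_{\mu\rho}\gamma_\rho$. This extends the ideal fluid propagator of \cite{BDO} to any medium and any solution $n$.

\subsection{The dispersion relation}

On the linear space of matrices $X=i\sum_\mu q_\mu\gamma^\mu-\hat z$ we define the scalar product $X\cdot X'=q\cdot q'+\re zz'^*$. The conjugation $\tilde X=-i\sum_\mu q_\mu\gamma^\mu-\widehat{z^*}$ preserves it, and
\beq
X^{-1}=\frac{\tilde X}{X\cdot X}\ ,\qquad \det X=(X\cdot X)^2\ .
\eeq
In particular $W$ belongs to the same space. By (\ref{pentagon}),
\beq
X_a\cdot X_a=k^2+s+\tau_a\ .
\label{norms}
\eeq

Write (\ref{K}) as $K=-{\rm diag}(X_\mu)+\frac12UV$, where $U$ has the rows $(X_\mu,1)$ and $V$ has the columns $(1,X_\rho)^T$. The matrix determinant lemma gives
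\beq
\det K=\prod_\mu\det X_\mu\;\det\begin{pmatrix}1&\frac12\sum_\mu X_\mu^{-1}\\ X_4&1\end{pmatrix}=\frac1{16}\det W\prod_a\det X_a\ .
\eeq
Thus $\det K={\cal P}^2$, where ${\cal P}=\frac14\Phi(k^2+s)$ and
\beq
\Phi(x)=\prod_a(x+\tau_a)\sum_{b,c}\frac{w_bw_c\,X_b\cdot X_c}{(x+\tau_b)(x+\tau_c)}\ .
\eeq

To evaluate $\Phi$ we treat $x$ as an independent variable. The terms with $b\neq c$ are polynomials in $x$. A term with $b=c$ is a polynomial plus
\beq
\frac{X_b\cdot X_b}{x+\tau_b}\,w_b^2\prod_{a\neq b}(\tau_a-\tau_b)\ ,
\eeq
and by (\ref{norms}) this remainder is independent of $k$ at $x=k^2+s$. Up to a constant we therefore need only the polynomial part of $\Phi$, which can be read from its expansion at large $x$. The moments $Y_r=\sum_aw_a\tau_a^rX_a$ are
\beq
Y_0=0\ ,\qquad Y_1=-2\sum_\mu\tau_\mu d_\mu\ ,\qquad Y_2=\sum_\mu\left(\tr\tau^2-2\tau_4^2-2\tau_\mu^2\right)d_\mu\ ,
\eeq
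where traces are over $\mu=0,\dots,3$. Since $\sum_a\tau_a=3\tau_4$, the polynomial part is
\beq
(x+3\tau_4)\,Y_1\cdot Y_1-2\,Y_1\cdot Y_2\ .
\eeq
We now use $d_\mu\cdot d_\nu=\delta_{\mu\nu}k_\mu k^\mu+\frac14\re n_\mu n_\nu^*$ and $s+3\tau_4=\frac14|\tr n|^2+\tr\tau$. The result is
\beq
{\cal P}=k^2\sum_\mu\tau_\mu^2\,k_\mu k^\mu+\sum_\mu B_\mu\,k_\mu k^\mu+C\ ,
\label{P}
\eeq
with a constant $C$ and
\beq
B_\mu=\frac14|\tr\tau n|^2+\Big[\tr\tau^2-\frac12(\tr\tau)^2\Big]\tau_\mu+\Big[\frac14|\tr n|^2+\tr\tau\Big]\tau_\mu^2-2\tau_\mu^3\ .
\label{B}
\eeq

The constant is fixed at $k=0$, where $\Phi(s)\geq0$. There $K=-\hat{\cal M}$, with ${\cal M}$ the symmetric $4\times4$ matrix with zero diagonal, ${\cal M}_{0i}=c_i/2$ and ${\cal M}_{jl}=u_i/2$. Its determinant is $\lambda(c_1u_1,c_2u_2,c_3u_3)/16$, where
\beq
\lambda(y_1,y_2,y_3)=y_1^2+y_2^2+y_3^2-2y_1y_2-2y_2y_3-2y_3y_1\ .
\eeq
Since $\det K=|\det{\cal M}|^4$ at $k=0$,
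\beq
C=\frac1{256}\,|\lambda(c_1u_1,c_2u_2,c_3u_3)|^2\ .
\label{C}
\eeq

The equation ${\cal P}=0$ is the dispersion relation (\ref{disp}). Because $\det K$ is a perfect square, each branch is doubly degenerate. At large momenta the two branches approach the light cone and the phonino cone $\ee^2\omega^2=\sum_ip_i^2k_i^2$.

As a check, the ideal fluid solution of \cite{BOP} gives $B_0=2\ee^2\mi^2$, $B_i=(\ee^2+\bar p^2)\mi^2$ and $C=\ee^2\mi^4$. Then
\beq
{\cal P}=(\omega^2-\vec k^{\,2}-\mi^2)(\ee^2\omega^2-\bar p^2\vec k^{\,2}-\ee^2\mi^2)\ ,
\eeq
and we recover the transverse and longitudinal modes found there.

\subsection{The masses}

Setting $\vec k=0$ in (\ref{disp}) we obtain the mass formula
\beq
m_\pm^2=\frac{B_0\pm\sqrt{B_0^2-4\ee^2C}}{2\ee^2}\ .
\label{masses}
\eeq
For real $n$ it simplifies. At $\vec k=0$ the matrix $K$ is obtained from $-{\cal M}$ by the shift $n_0\to n_0+2\omega\beta$. The masses are therefore the absolute values of the two roots $m$ of
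\beq
\lambda\big(c_1(u_1-2m),\,c_2(u_2-2m),\,c_3(u_3-2m)\big)=0\ .
\label{realmass}
\eeq
Together with section \ref{real}, this expresses them in terms of $\ee$ and $p_i$. On the branch (\ref{axial}), for instance, the two masses are
\beq
\frac{|\ee-p_\parallel-2n_\perp^2|}{4|n_\perp|}\qquad\text{and}\qquad\frac{|3n_\perp^4-\ee p_\parallel|}{4\ee|n_\perp|}\ .
\label{axialmass}
\eeq

We will also need a variational form of the spectrum. It rests on the positivity of the gravitino scalar product, which was established for FRW backgrounds in \cite{SU} and which we now verify in our setting.

The matrices $h_i=\beta d_i$ are hermitian, and $h_ih_j+h_jh_i=\frac12\re n_in_j^*$ for $i\neq j$. Let $\chi=(\chi_1,\chi_2,\chi_3)$, let $A_{ij}=1-\delta_{ij}$, and define
\beq
\langle\chi',\chi\rangle=-\chi'^\dagger A\chi\ .
\eeq
This form has eight positive and four negative directions. On the four-dimensional subspace ${\cal N}=\{(h_1\xi,h_2\xi,h_3\xi)\}$ it equals $-\frac12\ee\,\xi^\dagger\xi$. It is therefore positive definite on ${\cal N}^\perp$.

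The time component of $\beta K\chi=0$ is the constraint $\chi\in{\cal N}^\perp$. The space components are
\beq
-\omega(A\chi)_i-(H\chi)_i+\sum_jA_{ij}h_j\chi_0=0\ ,
\eeq
where $H_{ii}=0$ and $H_{il}=\frac12\beta\hat n_0-h_j$. The last term is a general element of $A{\cal N}$, so these equations determine $\chi_0$ and otherwise state that
\beq
\omega\langle\chi',\chi\rangle=\chi'^\dagger H\chi\qquad\text{for all }\chi'\in{\cal N}^\perp\ .
\label{eigen}
\eeq
This is a hermitian eigenvalue problem on an eight-dimensional space of positive norm. All the frequencies in (\ref{disp}) are thus real, and there are four particle states.

At $\vec k=0$ we have $H_{il}=\frac12\beta\hat u_j$, and $m_+$ is the largest absolute value of $\chi^\dagger H\chi/\langle\chi,\chi\rangle$ on ${\cal N}^\perp$. Take a unit spinor with $\gamma_5\xi=\xi$ and a non-zero $v\in\mathbb C^3$ with $\sum_ic_iv_i=0$. Then $\chi_i=v_i\xi+e^{i\alpha}v_i^*\beta\xi$ satisfies the constraint, and
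\beq
\langle\chi,\chi\rangle=2\|v\|^2\ ,\qquad \chi^\dagger H\chi=2\,\re e^{-i\alpha}b(v)\ ,
\eeq
where
\beq
\|v\|^2=-\sum_{i\neq l}v_i^*v_l>0\ ,\qquad b(v)=u_1v_2v_3+u_2v_3v_1+u_3v_1v_2\ .
\eeq
Choosing the phase $\alpha$, we find
\beq
m_+\geq\frac{|b(v)|}{\|v\|^2}\ .
\label{var}
\eeq
For real $n$ the matrix $\beta$ factors out of (\ref{eigen}). The masses are then the absolute values of the maximum and the minimum of $b(v)/\|v\|^2$ over real $v$ with $\sum_ic_iv_i=0$.

\section{Bounds on the gravitino mass}\label{bounds}

\subsection{General mass terms}

We use the overall phase to make the mean of the $n_i$ real and non-negative, and write
\beq
n_i=n_T+\delta_i\ ,\qquad\sum_i\delta_i=0\ ,\qquad \Delta^2=\frac16\sum_i|\delta_i|^2\ ,\qquad u=n_0+n_T\ .
\eeq
Then $u_i=u+\delta_i$ and $c_i=2n_T-\delta_i$. The medium enters through
\beq
n_\star=\sqrt{\frac\ee3}\ ,\qquad\kappa=\frac{\ee+3\bar p}{2\ee}\ ,\qquad 2\mi=n_\star|1-\kappa|\ .
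\eeq
The equations (\ref{quad}) are equivalent to
\beq
n_T^2=n_\star^2+\Delta^2\ ,\qquad \re u=n_T-\frac{\kappa n_\star^2}{n_T}\ ,\qquad \pi_i=\re u\delta_i^*-\sigma_i\ ,
\label{param}
\eeq
with $\sigma_i=|\delta_i|^2-2\Delta^2$. The last equation is the traceless part of the first relation in (\ref{uc}), where we used $\re\delta_j\delta_l^*=|\delta_i|^2-3\Delta^2$.

A real triple with zero sum can be written as $y_i=\sqrt{2/3}\,|y|\cos(\varphi+2\pi i/3)$. This shows that
\beq
\frac{|y|}{\sqrt6}\leq\max_iy_i\leq\frac{2|y|}{\sqrt6}\ .
\label{triple}
\eeq
It also shows that the traceless part of $(y_i^2)$ has norm $|y|^2/\sqrt6$, and that it takes every direction as $\varphi$ varies. Applying this to $\re\delta$ and $\im\delta$ gives $|\sigma|\leq\sqrt6\,\Delta^2$, with equality for real $\delta$.

Now choose $v_i=0$, $v_j=c_l$ and $v_l=-c_j$ in (\ref{var}). This gives
\beq
|u_i|\leq2m_+\cos\vartheta_i\ ,\qquad\vartheta_i=\arg(c_jc_l^*)\ ,
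\label{three}
\eeq
where $\cos\vartheta_i>0$ by (\ref{uc}). From (\ref{param}),
\beq
|u_i|^2=|u|^2+2\Delta^2+2\pi_i+3\sigma_i\ .
\eeq
Using (\ref{triple}) we obtain
\beq
4m_+^2-|u|^2\geq2\Delta^2+\frac{|2\pi+3\sigma|}{\sqrt6}\geq\max\left(2\Delta^2,\ \frac{2|\pi|}{\sqrt6}-\Delta^2\right)\ .
\label{max}
\eeq
Averaging the two entries with weights $\frac13$ and $\frac23$ gives
\beq
m_+^2\geq\frac{|u|^2}4+\frac{|\pi|}{3\sqrt6}\ .
\label{general}
\eeq

The range $-\ee\leq\bar p\leq\ee/3$ corresponds to $|\kappa|\leq1$. In this range
\beq
\re u-2\mi=(n_T-n_\star)\Big(1+\frac{\kappa n_\star}{n_T}\Big)\geq0\ .
\label{ulower}
\eeq
This proves (\ref{bound1}) in this range, and (\ref{bound2}) with the coefficient $1/(3\sqrt6)$ for all complex solutions. By (\ref{max}), $m_+=\mi$ requires $\Delta=0$.

If $\Delta=0$, for any $\kappa$, the medium is an ideal fluid and the constraint is $\sum_i\chi_i=0$. Eq.~(\ref{eigen}) then gives
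\beq
m_\pm^2=\frac{|u|^2}4=\mi^2+\frac14(\im n_0)^2\ .
\label{isotropic}
\eeq
Every mass above $\mi$ is thus compatible with supersymmetry in an ideal fluid. The minimum is attained only for real $n_0$, which is the solution of \cite{BOP}.

\subsection{Stiff media}

To complete the proof of (\ref{bound1}) we consider $\ee/3<\bar p\leq\ee$, that is $1<\kappa\leq2$. The case $\Delta=0$ is covered by (\ref{isotropic}). Suppose that $\Delta>0$ and $m_+\leq\mi$, and define
\beq
x=\frac{\Delta^2}{n_T^2}\ ,\qquad\Sigma=\frac13\sum_i\sin^2\vartheta_i\ .
\eeq
We will derive incompatible upper and lower bounds on $\Sigma$.

The mean of the squares of (\ref{three}) gives $(\re u)^2+2\Delta^2\leq4\mi^2(1-\Sigma)$. From (\ref{param}) we have $4\mi^2-(\re u)^2=\Delta^2[\kappa^2(1-x)-1]$. Hence
\beq
n_\star^2(\kappa-1)^2\,\Sigma\leq\Delta^2\left[\kappa^2(1-x)-3\right]\leq\Delta^2(\kappa-1)^2(1-4x)\ ,
\eeq
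where the two sides of the last inequality differ by $\Delta^2(2-\kappa)[2+x(3\kappa-2)]\geq0$. Since $n_\star^2=n_T^2(1-x)$, it follows that $x\leq\frac14$ and
\beq
(1-x)\,\Sigma\leq x(1-4x)\ .
\label{upper}
\eeq

Next let $\Delta'=|\re\delta|/\sqrt6$. By (\ref{triple}) some $\re\delta_i$ is at most $-\Delta'$, while (\ref{three}) implies $\re u_i\geq-2\mi$. Therefore
\beq
\Delta'\leq2\mi+\re u=(n_T-n_\star)\Big(1+\frac{\kappa n_\star}{n_T}\Big)\leq\frac{\Delta^2}{n_T}\,\frac{n_T+2n_\star}{n_T+n_\star}\leq\frac32\,x\,n_T\ .
\eeq
This has two consequences:
\begin{align}
|\im\delta|^2&=6(\Delta^2-\Delta'^2)\geq6n_T^2\,x\Big(1-\frac94x\Big)\ ,\\
|c_jc_l|&\leq\frac12\left(|c_j|^2+|c_l|^2\right)\leq4n_T^2+4n_T\Delta'+3\Delta^2\leq4n_T^2\Big(1+\frac94x\Big)\ .
\end{align}
For cyclic $(i,j,l)$ we have $\im c_jc_l^*=2n_T\,\im(\delta_l-\delta_j)+\im\delta_j\delta_l^*$. The first term sums to zero over $i$ and the second does not depend on $i$. So $\sum_i(\im c_jc_l^*)^2\geq12n_T^2|\im\delta|^2$, and
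\beq
\Sigma\geq\frac{3x}{2}\,\frac{1-\frac94x}{(1+\frac94x)^2}\ .
\label{lower}
\eeq

Combining (\ref{upper}) and (\ref{lower}) gives
\beq
8-86x+261x^2+324x^3\leq0\ .
\eeq
This is impossible for $x>0$, because $86^2<4\cdot8\cdot261$. Thus $m_+>\mi$ whenever $\Delta>0$, and (\ref{bound1}) is proved together with its case of equality.

\subsection{Real mass terms}

Let $n$ be real, and write the real vector $v$ as $v_i=\phi_i+r$ with $\sum_i\phi_i=0$ and $|\phi|=1$. The constraint $\sum_ic_iv_i=0$ fixes $6n_Tr=\sum_i\delta_i\phi_i$. Using $\phi_j\phi_l=\phi_i^2-\frac12$ we find $\|v\|^2=1-6r^2$ and
\beq
-\frac{b(v)}{\|v\|^2}=\frac u2+\frac{6n_Tr^2-\sum_i\delta_i\phi_i^2}{1-6r^2}\ .
\label{quotient}
\eeq
By the remark following (\ref{triple}), $\sum_i\delta_i\phi_i^2$ ranges over $[-\Delta,\Delta]$. At its minimum the last fraction is at least $\Delta$, so that
\beq
m_+\geq\frac u2+\Delta\ .
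\eeq
For $|\kappa|\leq1$ we have $u\geq2\mi\geq0$ by (\ref{ulower}), and (\ref{param}) gives $|\pi|\leq\sqrt6\,(u\Delta+\Delta^2)$. Hence
\beq
m_+^2\geq\frac{u^2}4+u\Delta+\Delta^2\geq\mi^2+\frac{|\pi|}{\sqrt6}\ ,
\eeq
which is (\ref{bound2}).

To see that the coefficient is optimal, fix $\ee$ and $\bar p$. Any real $\delta$ then defines a medium and a solution through (\ref{param}). For small $\delta$ the extrema of (\ref{quotient}) are
\beq
\frac u2\pm\Delta+O\Big(\frac{\Delta^2}{n_\star}\Big)\ ,\qquad u=2\mi+O\Big(\frac{\Delta^2}{n_\star}\Big)\ .
\label{small}
\eeq
For $\bar p<\ee/3$, both $m_+^2-\mi^2$ and $|\pi|/\sqrt6$ equal $2\mi\Delta+O(\Delta^2)$. For $\bar p=\ee/3$, both equal $\Delta^2+O(\Delta^3)$. In either case their ratio tends to one.

\subsection{Conformal media}

Consider a traceless stress-energy tensor, $\kappa=1$, with $|\pi|\ll\ee$. All three pressures are positive, so real solutions exist. For any of them (\ref{param}) gives $u=\Delta^2/n_T$, and therefore
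\beq
\Delta^2\Big(1-\frac\Delta{n_T}\Big)\leq\frac{|\pi|}{\sqrt6}\leq\Delta^2\Big(1+\frac\Delta{n_T}\Big)\ .
\label{sandwich}
\eeq
The left side equals $\Delta^2n_\star^2/[n_T(n_T+\Delta)]$, which is at least $\Delta^2n_\star^2/(2n_T^2)$. Thus $\Delta/n_T=O(\sqrt{|\pi|/\ee})$ on every real branch. Eqs.~(\ref{small}) and (\ref{sandwich}) now give (\ref{conformal}).

Finally, suppose that $m_+=0$ in any medium. Then (\ref{three}) forces $n_i=-n_0$ for all $i$, and (\ref{quad}) gives $p_i=\ee/3$. The isotropic conformal fluid is the only medium (\ref{T}) in which all the gravitino states can be massless.

\section{Discussion}

A simple application is a hidden sector made of radiation with energy density $\rho$ and a uniform magnetic field ${\cal B}$, in the regime where it is described by (\ref{L}). Its pressures are $p_\perp=\rho/3+{\cal B}^2/2$ and $p_\parallel=\rho/3-{\cal B}^2/2$. The stress-energy tensor is traceless, so the ideal fluid formula gives no mass. However, $|\pi|/\sqrt6={\cal B}^2/3$, and for a real mass term
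\beq
m_+\geq\frac{|{\cal B}|}{\sqrt3\,M_P}\ .
\eeq
Both masses approach this value when ${\cal B}^2\ll\rho$. It has the form of the standard $F$-term result, with $F$ replaced by the magnetic field. More generally, (\ref{conformal}) shows that a real mass term cannot be expanded in powers of the anisotropic stress around a conformal fluid. This should be kept in mind when adding viscous corrections to the stress-energy tensor of \cite{BOP}.

The bounds concern the heavier doublet, and there is no analogue of (\ref{bound1}) for the lighter one. For an ideal fluid with $\bar p>0$, the root $n_\perp^2=\bar p$ in (\ref{axialmass}) gives the masses $|\ee-3\bar p|/(4\sqrt{\bar p}\,M_P)$ and $\sqrt{\bar p}\,|\ee-3\bar p|/(4\ee M_P)$. The second tends to zero with $\bar p$. We have also not determined the optimal coefficient of $|\pi|$ for complex mass terms. It lies between $1/(3\sqrt6)$ and $1/\sqrt6$.

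Our results are exact within the quadratic effective theory of \cite{BOP}, and they share its assumptions. The supersymmetry transformations have the form (\ref{susy}), dissipation is neglected, and the curvature sourced by the medium is taken to be cancelled \cite{BD}. We have also kept the stress-energy tensor constant. For a slowly varying medium the formulas apply locally, in the approximation of \cite{BDO} where gradients are small compared with the gravitino mass and momentum. It would be interesting to include these gradients, since the two doublets mix in an anisotropic medium and this may affect gravitino production in the early universe.

\end{document}
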